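# A Short Proof of Span Recovery for Deep Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $M(x)=\sigma(Ax)$ be a neural network whose innermost weight matrix $A\in\mathbb R^{k\times n}$ has rank $k$. Jayaram, Woodruff and Zhang proved that, for deep ReLU networks satisfying two mild assumptions, polynomially many non-adaptive queries reveal $k/2$ independent vectors in the row span of $A$. We give a self-contained proof of about one page. It needs no polytope volumes, no bounds on the weights, and no theorem on zero-patterns of polynomials, and it slightly improves the query bound. We also give a short proof, with a modified algorithm, of their second guarantee: approximate recovery of the full span of a smooth network with a thresholded output.

## 1 Introduction

Suppose we can evaluate an unknown function $M(x)=\sigma(Ax)$ at points of our choice, where $A\in\mathbb R^{k\times n}$ has rank $k<n$. The *span recovery* problem asks for the row span of $A$, which is the only part of the input that $M$ sees. Jayaram, Woodruff and Zhang [JWZ20] studied this problem when $\sigma$ is a deep network. For ReLU networks, they showed that gradients at random Gaussian points span at least $k/2$ dimensions. Earlier analyses [FSV12, TC14] had assumed that the gradients have full rank.

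Their proof, the only one we know of, has two substantial steps. To compute gradients from queries, it encloses the inputs near each ReLU threshold in polytopes and estimates their volumes. It then uses the bit complexity of the weights to follow a perturbation through the layers. To show that the gradients have large rank, it applies a theorem of Hall, Hogben, Martin and Shader [HHMS10] on sparse zero-patterns of polynomials.

We keep the plan of [JWZ20], namely that a gradient with a new support must increase the rank, and replace both steps by a few lines. The tools are classical. Our support count is the standard observation that a flat of a matroid is determined by a basis; compare the linear case of the bounds of Rónyai, Babai and Ganapathy [RBG01]. Gaussian anti-concentration is also used to avoid ReLU boundaries in work on extracting shallow networks [CKM21, DG21].

For thresholded networks, [JWZ20] estimate normals to the decision boundary by binary search. This technique goes back at least to Lowd and Meek [LM05], and its coordinatewise form appears in hard-label model extraction [CDG+24]. We add a randomized check of each estimate. Its analysis resamples the irrelevant directions, as is common in junta testing [FKR+04].

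### 1.1 Our Contributions

Our main contribution is a simpler proof of Theorem 3.4 of [JWZ20], under the same assumptions. Here $\gamma$ is the parameter in those assumptions.

**Theorem 3.3 (informal).** *For a deep ReLU network, $O(n(k+\log(1/\delta))/\gamma)$ non-adaptive queries suffice to find, with probability $1-\delta$, a subspace of the row span of $A$ of dimension greater than $k/2$.*

The original bound is $O(kn\log(k/\delta)/\gamma)$. The proof rests on two observations.

- A continuous function that always equals one of finitely many linear forms can switch forms only where two of them agree. This happens on finitely many hyperplanes, whose distances from a Gaussian point have a distribution that does not depend on the weights.
- In a subspace of dimension at most $k/2$, the support of a non-zero vector is determined by fewer than $k/2$ of its zeros. So at most half of all supports occur.

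The same probabilistic tools give the guarantee of Theorem 4.3 of [JWZ20].

**Theorem 4.3 (informal).** *For a smooth network with a $0/1$ threshold at the output, polynomially many adaptive queries suffice to find a $k$-dimensional subspace exponentially close to the row span of $A$.*

For this result we analyze a modified algorithm rather than theirs. It solves no random linear system, so the random matrix theorem used in their proof is not needed.

## 2 Preliminaries

**Notation.** We write $R$ for the row span of $A$, $P_V$ for the orthogonal projection onto $V$, and $\|\cdot\|$ for the Euclidean or spectral norm. The *support* of a vector is the set of its non-zero coordinates. The vectors $g,g',g_t$ are independent samples from $\mathcal N(0,I_n)$, and $\epsilon,\delta\in(0,1)$. As in [JWZ20], queries are answered exactly and networks have $\mathrm{poly}(n)$ units. Running time counts arithmetic operations.

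**Probability.** If $X$ is Gaussian with any mean and standard deviation $\beta>0$, its density is at most $1/(\beta\sqrt{2\pi})$. Hence

$$\Pr[\,|X|\le t\,]\le t/\beta. \tag{1}$$

We also use a standard tail bound.

**Lemma 2.1.** *Suppose that, as long as fewer than $m$ rounds of a process have succeeded, the next round succeeds with probability at least $p$ given the past. Then $r\ge\frac2p(m+\ln\frac2\delta)$ rounds contain at least $m$ successes with probability at least $1-\delta/2$.*

*Proof.* Let $X_t$ count the successes in the first $t$ rounds, and let $Y_t=2^{-X_t}\mathbf 1[X_t<m]$. Then $\mathbb E Y_{t+1}\le(1-p/2)\,\mathbb E Y_t$, so $\Pr[X_r<m]\le2^m\,\mathbb E Y_r\le2^me^{-pr/2}\le\delta/2$. ∎

## 3 Deep ReLU Networks

In this section $\phi$ is the coordinatewise ReLU and

$$M(x)=w^T\phi(W_1\phi(W_2\cdots\phi(W_d\,\phi(Ax))\cdots)).$$

Let $s=\mathrm{poly}(n)$ be a known upper bound on the total number of ReLU units, and let $S(x)=\{j:(Ax)_j>0\}$. The assumptions of [JWZ20], for a parameter $\gamma>0$, are as follows.

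- **Assumption 1.** $\Pr[S(g)=S]\ge\gamma/2^k$ for every $S\subseteq[k]$.
- **Assumption 2.** For all non-zero diagonal $0/1$ matrices $D_1,\dots,D_d$, the vector $w^TD_1W_1\cdots D_dW_d$ has no zero entry. Also, $\Pr[M(g)=0]\le\gamma/8$.

On a given input $x$, each application of $\phi$ multiplies its argument by the diagonal $0/1$ matrix that selects the positive coordinates. Call these matrices $D_1,\dots,D_d,D_0$, from the outermost to the innermost. Then

$$M(x)=\langle z(x),x\rangle,\qquad z(x)=A^Tc(x)\in R,\qquad c(x)^T=w^TD_1W_1\cdots D_dW_dD_0 .$$

There are at most $2^s$ choices of the matrices, so $z(x)$ takes at most $2^s$ values. If $M(x)\ne0$, then none of the matrices is zero. Since $D_0$ selects $S(x)$, Assumption 2 gives

$$M(x)\neq0\quad\Longrightarrow\quad c(x)\text{ is non-zero and has support }S(x). \tag{2}$$

### 3.1 The Recovery Algorithm

We use the algorithm of [JWZ20], with finite differences taken along the coordinate axes.

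> **Algorithm 1: Non-adaptive span recovery**
>
> 1. Set $r=\lceil\frac6\gamma(k+\ln\frac2\delta)\rceil$ and $h=\delta/(2r4^s)$.
> 2. For $t=1,\dots,r$, draw $g_t$ and compute $z_t=\big((M(g_t+he_j)-M(g_t))/h\big)_{j\in[n]}$.
> 3. Return $V=\mathrm{Span}(z_1,\dots,z_r)$.

We first show that these finite differences are exact.

**Lemma 3.1.** *With probability at least $1-4^sh$, we have $M(x)=\langle z(g),x\rangle$ throughout the closed ball $B$ of radius $h$ around $g$.*

*Proof.* Any two distinct values $z,z'$ of $z(\cdot)$ define a hyperplane $(z-z')^\perp$. Its distance from $g$ is the absolute value of a standard Gaussian. By (1) and a union bound, $B$ misses all these hyperplanes with probability at least $1-4^sh$.

In that case the sets $\{x\in B:M(x)=\langle z,x\rangle\}$, one for each value $z$, are pairwise disjoint. These finitely many sets cover $B$, and they are closed because $M$ is continuous. Since $B$ is connected, the one containing $g$ is all of $B$. ∎

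Next we show that a small subspace misses half of all supports.

**Lemma 3.2.** *If $U\subseteq\mathbb R^k$ is a subspace of dimension at most $k/2$, its non-zero vectors have at most $2^{k-1}$ distinct supports.*

*Proof.* For $I\subseteq[k]$, let $U_I=\{v\in U:v_j=0\text{ for all }j\in I\}$. Take a non-zero $c\in U$, and let $Z$ be its set of zero coordinates. Starting from $U$, impose the equations $v_j=0$ for $j\in Z$ one at a time, and let $I$ record the indices that lower the dimension.

Then $U_I=U_Z$ contains $c\ne0$, so $|I|<\dim U\le k/2$. Moreover, $Z$ is exactly the set of coordinates that vanish on all of $U_I$, so $I$ determines $Z$. By complementation, at most half of the subsets of $[k]$ have size less than $k/2$. ∎

The main theorem follows.

**Theorem 3.3.** *Under Assumptions 1 and 2, Algorithm 1 makes $O(n(k+\log(1/\delta))/\gamma)$ non-adaptive queries and runs in time $\mathrm{poly}(n,k,1/\gamma,\log(1/\delta))$. With probability at least $1-\delta$, it returns a subspace $V\subseteq R$ of dimension greater than $k/2$.*

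*Proof.* Call round $t$ a success if $c(g_t)$ lies outside $U=\mathrm{Span}(c(g_1),\dots,c(g_{t-1}))$. Condition on the earlier rounds, and suppose $\dim U\le k/2$. By Lemma 3.2 and Assumption 1, with probability at least $\gamma/2$ no non-zero vector of $U$ has support $S(g_t)$. If in addition $M(g_t)\neq0$, the round succeeds by (2). So it succeeds with probability at least $\gamma/2-\gamma/8>\gamma/3$.

By Lemma 2.1 with $m=\lfloor k/2\rfloor+1\le k$, the vectors $c(g_t)$ span more than $k/2$ dimensions, except with probability $\delta/2$. Since $A^T$ is injective, so do the vectors $z(g_t)\in R$. By Lemma 3.1, $z_t=z(g_t)$ for every $t$, except with probability $r4^sh=\delta/2$.

The algorithm makes $r(n+1)$ queries, all chosen in advance, and Gaussian elimination gives a basis of $V$. ∎

We remark that the queries need only polynomial precision. Since $M$ is linear on all of $B$, we may round $g_t$ to within distance $h/2$ and use a dyadic step in $[h/4,h/2]$, without changing $z_t$. This takes $O(s+\log(nr/\delta))$ bits after the binary point.

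## 4 Smooth Networks with a Thresholded Output

Now let $F(x)=W_1\phi_1(W_2\cdots\phi_d(Ax)\cdots)$ be real-valued, and suppose we observe only $M(x)=\mathbf 1[F(x)\ge1]$. The assumptions of [JWZ20] can be grouped into two.

- **Smoothness.** Each $\phi_i$ is twice differentiable, with $\phi_i(0)=0$ and $|\phi_i'|,|\phi_i''|\le L_i$.
- **Crossing.** For every subspace $V$ of dimension less than $k$, the following event has probability at least $\gamma$. The vector $y=P_{V^\perp}g$ satisfies $F(y)\ge1$, and $|\langle\nabla F(cy),y\rangle|\ge\eta$ for every $c>0$ with $F(cy)=1$.

We use smoothness only through the facts that $F(0)=0$ and that $F$ and $\nabla F$ are $L$-Lipschitz for a known $L$. By the chain rule, one may take $L=(2d+1)\Pi^2$, where $\Pi$ is the product of those among $\|A\|,\|W_i\|,L_i$ that exceed $1$. In [JWZ20] the role of $L$ is played by $2^N$, where their running time is $\mathrm{poly}(N)$.

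### 4.1 The Approximate Recovery Algorithm

The algorithm finds a boundary point on a ray orthogonal to the current subspace, estimates the normal there, and tests the estimate at one random point. Its parameters are

$$D=\frac{2n}\gamma,\qquad K=D\Big(1+\frac{2L}\eta\Big),\qquad r=\Big\lceil\frac8\gamma\Big(k+\ln\frac2\delta\Big)\Big\rceil,$$

$$\xi=\frac{\epsilon}{(3K)^k},\qquad \rho=\frac{\delta\xi}{2r},\qquad h=\frac\rho{K^7}.$$

Note that $K\ge D\ge2n\ge4$ and $\rho\le1/2$.

The routine $\mathrm{Search}_u(p,a,b)$ is binary search along the line $p+\mathbb Ru$. While $b-a>h^2$, it queries $M(p+tu)$ at $t=(a+b)/2$, setting $b\leftarrow t$ if the answer is $1$ and $a\leftarrow t$ otherwise. It then returns $b$. The routine is defined whether or not $M$ is monotone on the line.

> **Algorithm 2: Adaptive span recovery**
>
> Start with $V=\{0\}$. Run the following round $r$ times, stopping early if $\dim V=k$, and return $V$.
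>
> 1. Draw $g$ and set $y=P_{V^\perp}g$. If $\|y\|>D$ or $M(y)=0$, end the round.
> 2. Set $u=y/\|y\|$ and $x=\mathrm{Search}_u(0,0,\|y\|)\,u$.
> 3. Define $T(z)=\mathrm{Search}_u(x-hz,-hK^2,hK^2)/h$, and compute $v=(T(e_1),\dots,T(e_n))$.
> 4. Draw $g'$. If $\|v\|\le K$, $\langle v,u\rangle\ge\frac12$ and $|T(g')-\langle v,g'\rangle|\le\rho$, then *accept* $v$ and set $V\leftarrow V+\mathbb Rv$.

Most rounds may land at boundary points where the gradient is too small to estimate. The key observation is that $T$ sees only values of $M$, so it is exactly invariant under translations by $R^\perp=\ker A$ in every round. This makes the test in Step 4 reliable without any analytic estimate.

**Proposition 4.1.** *Given the past, a round accepts a vector $v$ with $\mathrm{dist}(v,R)>\xi$ with probability at most $\rho/\xi$.*

*Proof.* Condition on $x,u,v$ and $P_Rg'$. Then $T(g')=T(P_Rg')$ is fixed, while $\langle v,g'\rangle$ is Gaussian with standard deviation $\|P_{R^\perp}v\|=\mathrm{dist}(v,R)$. Apply (1). ∎

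A Taylor expansion shows that acceptance is frequent, and the theorem follows by adding up the errors. Both proofs are in Appendix A.

**Lemma 4.2.** *Given the past, a round with $\dim V<k$ accepts with probability at least $\gamma/4$.*

**Theorem 4.3.** *Under the smoothness and crossing assumptions, Algorithm 2 has running time and query complexity polynomial in $n$, $1/\gamma$, $\log(1+L/\eta)$, $\log(1/\epsilon)$ and $\log(1/\delta)$. With probability at least $1-\delta$, it returns a $k$-dimensional subspace $V$ such that $\|P_Rq\|\ge(1-\epsilon)\|q\|$ for all $q\in V$.*

## Appendix A: Deferred Proofs from Section 4

**Proof of Lemma 4.2.** By Markov's inequality, $\Pr[\|g\|>D]\le n/D^2\le\gamma/2$ and $\Pr[\|g'\|^2>2n]\le1/2$. So with probability at least $\gamma/4$, the crossing event holds, $\|y\|\le D$, and $\|g'\|^2\le2n$. We show that the round then accepts.

Let $\psi(t)=F(tu)$. The crossing event gives $|\psi'(t)|\ge\eta/D$ whenever $t>0$ and $\psi(t)=1$. (This also holds if the directional derivative in the assumption is normalized by $\|g\|$.)

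The search in Step 2 ends with an interval $[a,b]$ of length at most $h^2$ such that $\psi(a)<1\le\psi(b)$. This interval contains a positive solution of $\psi=1$ and, by the mean value theorem, a point where $\psi'>0$. On it, $\psi'$ varies by at most $Lh^2\le\eta/(2D)$. Therefore

$$\alpha:=\psi'(b)\ge\eta/(2D),\qquad |F(x)-1|\le Lh^2 .$$

The vector $\nu=\nabla F(x)/\alpha$ thus satisfies $\langle\nu,u\rangle=1$ and $\|\nu\|\le L/\alpha\le K-1$.

Fix $z$ with $\|z\|\le K$, and put $\theta=\langle\nu,z\rangle\in[-K^2,K^2]$. For $|t|\le K^2$, Taylor's theorem gives

$$\left|\frac{F(x-hz+htu)-1}{h\alpha}-(t-\theta)\right|\le\frac{Lh}{\alpha}\Big(1+\frac{(K^2+K)^2}2\Big)\le K^5h .$$

Measure the endpoints of the search defining $T(z)$ in units of $h$. By the last display, the upper endpoint stays at least $\theta-K^5h$ and the lower endpoint stays at most $\theta+K^5h$. They finish within $h$ of each other, so

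$$|T(z)-\langle\nu,z\rangle|\le2K^5h .$$

Taking $z=e_1,\dots,e_n$ gives $\|v-\nu\|\le2\sqrt nK^5h\le\rho\le1/2$. Hence $\|v\|\le K$ and $\langle v,u\rangle\ge1/2$. Taking $z=g'$ gives

$$|T(g')-\langle v,g'\rangle|\le2K^5h\,(1+\sqrt n\,\|g'\|)\le2K^6h\le\rho .$$

All three conditions in Step 4 hold. ∎

**Proof of Theorem 4.3.** An accepted $v$ lies outside $V$, because $u\perp V$ and $\langle v,u\rangle\ge1/2$. By Lemmas 4.2 and 2.1, the dimension therefore reaches $k$, except with probability $\delta/2$. By Proposition 4.1, all accepted vectors lie within $\xi$ of $R$, except with probability $r\rho/\xi=\delta/2$. Assume that both events hold.

We show by induction that when $\dim V=i$, every $q\in V$ satisfies $\mathrm{dist}(q,R)\le(3K)^i\xi\|q\|$. This is trivial for $i=0$. Suppose $v$ is accepted next, and let $q'=q+\lambda v$ be a unit vector with $q\in V$. Taking the inner product with $u$ gives $|\lambda|\le2$, and so $\|q\|\le1+2K$. Hence

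$$\mathrm{dist}(q',R)\le(1+2K)(3K)^i\xi+2\xi\le(3K)^{i+1}\xi .$$

At $i=k$ we obtain $\mathrm{dist}(q,R)\le\epsilon\|q\|$, which implies $\|P_Rq\|\ge(1-\epsilon)\|q\|$.

Finally, each of the $r$ rounds performs at most $n+2$ searches. Each search makes $O(\log(K/h))=O(k\log K+\log\frac1{\epsilon\delta})$ queries, and the remaining work is linear algebra in $\mathbb R^n$. ∎
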